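# When does a bulk gap imply the adiabatic theorem?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiabatic and automorphic-equivalence theorems that require only a bulk gap also assume that the ground state is differentiable in the parameter, with quantitative bounds. We show that this assumption cannot be dropped in general. We construct a straight line of two-dimensional Hamiltonians, each with a unique ground state and gap at least one, that joins a product state to a toric code on a wedge. The adiabatic error along it is of order one at every driving speed. We then prove that the assumption follows from continuity in two main cases. The first is all finite-range spin chains. The second is periodic systems in any dimension, provided one state on the path lies in a trivial, invertible, free-fermion or suitable frustration-free topological phase.

## 1. Results

### Setting

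Let $\mathcal A$ be the quasi-local algebra of spins or fermions on $\mathbb Z^d$, with bounded on-site dimension. Let $\Lambda_r(x)$ be the box of radius $r$ around $x$, and let $\mathbb E_X$ be the tracial conditional expectation onto $\mathcal A_X$. As in [1,2], $\mathcal A_\infty$ consists of the operators for which all the norms
$$\|A\|_{\nu,x}=\|A\|+\sup_{k\ge0}(1+k)^\nu\|A-\mathbb E_{\Lambda_k(x)}A\|$$
are finite.

Interactions $\Phi$ (even, for fermions) satisfy $\sup_x\sum_{X\ni x}(1+\operatorname{diam}X)^\nu\|\Phi(X)\|<\infty$ for all $\nu$. Write $\mathcal L_\Phi A=\sum_X[\Phi(X),A]$. An automorphism is *locally generated* if it is the finite-time evolution of a termwise continuous family of interactions bounded in these norms. A state is *short-range entangled* if it is a pure product state composed with such an automorphism.

A *ground state* of $H$ satisfies $\omega(A^*\mathcal L_HA)\ge0$ for all local $A$. It has *gap* $g>0$ if
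$$\omega(A^*\mathcal L_HA)\ge g\big(\omega(A^*A)-|\omega(A)|^2\big).\tag{1}$$
Equivalently, its GNS Hamiltonian has a simple eigenvalue $0$ and no spectrum in $(0,g)$.

A **gapped path** is a family $(H_t,\omega_t)_{t\in[0,1]}$ such that:

- $H_t$ is termwise $C^1$, and $H_t,\dot H_t$ are bounded in all interaction norms;
- $\omega_t$ is a ground state of $H_t$ with gap $g$, independent of $t$;
- $t\mapsto\omega_t(A)$ is continuous for every $A$.

The last condition excludes jumps between coexisting ground states. It is automatic if the ground state is unique, since limit points of $\omega_s$ as $s\to t$ are ground states of $H_t$.

### Previous results

Suppose the finite-volume Hamiltonians are uniformly gapped. Then their ground states are transported by the spectral flow of Hastings and Wen [3,4], and the many-body adiabatic theorem of Bachmann, De Roeck and Fraas holds [5].

Moon and Ogata [6] proved automorphic equivalence with only the bulk gap (1), and Henheik and Teufel [7] proved a bulk adiabatic theorem. Becker, Teufel and Wesle [1,2] extended both to super-polynomial decay and non-unique ground states. All these bulk theorems assume regularity of the states. In [1,2] the assumption reads:

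> **(G2)** For every $A\in\mathcal A_\infty$, the function $t\mapsto\omega_t(A)$ is differentiable, and $|\dot\omega_t(A)|\le C\|A\|_{\nu,x}$ for some fixed $C,\nu,x$.

Assumption (vii) of [6] is a slightly weaker variant. By [2, Theorem 3.2], (G2) gives $\omega_t=\omega_s\circ\alpha_{s,t}$, where $\alpha$ is the spectral flow. By [1, Theorem 3.1], it gives an adiabatic theorem to all orders. In particular, suppose $H_t$ is smooth and its derivatives vanish at $t=0,1$. Then the evolution $\mathfrak U^\eta$ generated by $H_t/\eta$ satisfies, for local $A$,
$$\omega_0(\mathfrak U^\eta_{0,1}A)=\omega_1(A)+O(\eta^\infty).\tag{2}$$

Automorphic equivalence in turn implies (G2), so the assumption is as hard to verify as that conclusion. Some particular invariants are known to be constant under continuity alone [8,9]. For matrices, differentiability follows from the gap. To my knowledge, whether it does so in infinite volume was undecided, even for unique ground states and even in one dimension; compare [2, Remark 1.1].

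### The gap alone is not enough

**Theorem A.** There is a spin system on $\mathbb Z^2$ and a path $H_t=H_0+tV$, $t\in[0,1]$, of exponentially decaying interactions with the following properties.

1. Each $H_t$ has exactly one ground state $\omega_t$, and this state has gap $1$.
2. $\omega_0$ is a pure product state. The state $\omega_1$ is the toric code state on a wedge, tensored with a product state, and it is not short-range entangled.
3. Driving along the path, with any schedule and at any speed, leaves $\omega_0$ unchanged. There is an on-site Pauli operator $Z$ with $\omega_0(Z)=1$ and $\omega_1(Z)=0$.

The interaction $V$ is exponentially localized near a half-line and can be taken arbitrarily small.

Thus (G2), automorphic equivalence and (2) all fail. Smooth paths of Hamiltonians with unique, uniformly gapped ground states do not even preserve topological order.

### When the gap is enough

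Write $\|\sigma-\omega\|_X$ for the norm of $\sigma-\omega$ restricted to $\mathcal A_X$, and put
$$\Delta_r(\sigma,\omega)=\sup_x\|\sigma-\omega\|_{\Lambda_r(x)}.$$

A gapped path is *uniformly continuous* if $\Delta_r(\omega_t,\omega_s)\to0$ as $t\to s$, for each $r$ and $s$. This is automatic if the states are invariant under a fixed finite-index lattice of translations or magnetic translations, since only finitely many boxes then matter.

Call a state $\omega$ **locally determined** if, for all integers $r_j\to\infty$ and all states $\sigma_j$,
$$\Delta_{r_j}(\sigma_j,\omega)=O(r_j^{-\infty})\quad\Longrightarrow\quad\Delta_{r_j^2}(\sigma_j,\omega)=O(r_j^{-\infty}).$$
By iteration, $r_j^2$ can be replaced by any power of $r_j$. This is a property of a single state.

**Theorem B.** A gapped path satisfies (G2) and $\omega_t=\omega_s\circ\alpha_{s,t}$ in each of the following cases.

1. The system is a spin chain and each $H_t$ has finite range. Neither uniqueness nor periodicity is needed.
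2. The dimension is arbitrary, the path is uniformly continuous (for example, periodic), and $\omega_{t_0}$ is locally determined for one $t_0$.
3. There are $x$ and $p$ such that, for infinitely many $R$, we have $\|\omega_t-\omega_s\|_{\Lambda_R(x)}\le1$ whenever $|t-s|\le R^{-p}$.

Condition 3 is also necessary.

The trivial bound in condition 3 is $2$. The condition only asks that nearby states are not too easy to distinguish.

**Proposition C.** The following states are locally determined.

(a) A zero-energy state $\omega$ of a nonnegative finite-range interaction with a polynomial local gap and local topological order (compare [10]). Precisely, we require, uniformly in $x$ and for large $R$:

- the Hamiltonian in $\Lambda_R(x)$ has no spectrum in $(0,R^{-p})$, for a fixed $p$;
- every state with zero energy in $\Lambda_{R^2}(x)$ is $O(R^{-\infty})$-close to $\omega$ on $\Lambda_R(x)$.

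Pure product states and the toric code are examples.

(b) A gauge-invariant quasi-free state whose one-body density matrix is a projection with super-polynomially decaying kernel. Chern insulators are examples.

(c) A locally determined state composed with a locally generated automorphism.

(d) A spin state $\omega$ such that $\omega\otimes\omega'$ is locally determined for some $\omega'$. This covers all invertible spin states.

Consequently, the theorems of [1,2,6] hold for finite-range spin chains with continuity in place of the regularity assumption. The same is true for periodic paths that meet any phase in Proposition C. If the ground state is unique, continuity need not be assumed either. The coupling can be arbitrarily strong: a periodic system cannot leave one of these phases unless the bulk gap closes or the state jumps.

Theorem A shows that case 2 fails without uniform continuity. Two questions are not settled here: whether Theorem A holds with finite range, and whether local determination can be dropped for periodic systems in $d\ge2$.

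## 2. Standard tools

We use the following facts [2, Lemmas 2.3, 2.7, 2.10], which also hold for spins.

- If $A$ is even, then $\|[A,B]\|_{\nu,x}\le C_{\nu,k}\|A\|_{\nu+k,y}\|B\|_{\nu+k,x}(1+|x-y|)^{-k}$.
- An interaction can be regrouped linearly into terms $\Phi_y$, with $\|\Phi_y\|_{\nu,y}$ bounded by its interaction norms, so that $\mathcal L_\Phi=\sum_y[\Phi_y,\cdot\,]$ on $\mathcal A_\infty$. Hence $\|\mathcal L_\Phi A\|_{\nu,x}\le C_\nu\|A\|_{\nu+d+1,x}$.
- A bounded, termwise continuous family of interactions generates automorphisms. Evolution for time $u$ increases $\|\cdot\|_{\nu,x}$ by at most a factor polynomial in $|u|$, uniformly in $x$ and over bounded families.

We also use the evolution equations and Duhamel's formula on $\mathcal A_\infty$, as in [1,2].

Call a family of linear maps $T$ *tame* if $\|TA\|_{\nu,x}\le C_\nu\|A\|_{\nu+m,x}$ for a fixed $m$ and all $\nu,x$. Compositions of tame families are tame. Below, $m$ denotes an exponent depending only on $d$ that may increase from line to line. Estimates are uniform in positions and times unless stated otherwise.

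If $A\in\mathcal A_{\Lambda_r(x)}$ and $\|A\|\le1$, then $\|A\|_{\nu,x}\le3(1+r)^\nu$. Thus, for tame $T$,
$$\|TA\|\le Cr^m,\qquad\|TA-\mathbb E_{\Lambda_{r^2}(x)}TA\|=O(r^{-\infty}),\tag{3}$$
and for any two states,
$$|(\sigma-\sigma')(TA)|\le\|TA\|\,\|\sigma-\sigma'\|_{\Lambda_{r^2}(x)}+O(r^{-\infty}).\tag{4}$$

Fix a gapped path and let $\tau^t_u=e^{iu\mathcal L_{H_t}}$. Choose a real even Schwartz function $w$ with integral $1$ and Fourier support in $(-g,g)$. Hastings' filter
$$D_tA=\int w(u)\,\tau^t_u(A)\,du$$
is tame and preserves adjoints. The spectral theorem shows that $D_tA$ acts on the GNS vector of $\omega_t$ as the number $\omega_t(A)$ [6, Lemma 3.1]. With $\|B\|_\sigma=\sigma(B^*B)^{1/2}$, this reads
$$\|D_tA-\omega_t(A)\|_{\omega_t}=0.\tag{5}$$

Duhamel's formula gives $D_tA-D_sA=\int_s^tD'_aA\,da$, with the tame family
$$D'_t=\int du\,w(u)\int_0^udv\;\tau^t_{u-v}\,i\mathcal L_{\dot H_t}\,\tau^t_v .$$

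Let $K_t$ be the interaction obtained by telescoping over boxes the terms
$$K_{t,y}=\int du\,w(u)\int_0^udv\;\tau^t_{-v}(\dot H_{t,y}).$$
Since $\omega_t$ is $\tau^t$-invariant,
$$\omega_t(D'_tA)=\omega_t(i\mathcal L_{K_t}A).\tag{6}$$

The spectral flow is the cocycle with $\partial_t\alpha_{s,t}=\alpha_{s,t}\,i\mathcal L_{K_t}$ and $\partial_s\alpha_{s,t}=-i\mathcal L_{K_s}\alpha_{s,t}$. It is tame, and so are its difference quotients in either variable. Put
$$\varphi_t=\omega_t\circ\alpha_{t,0}.$$
To prove Theorem B it suffices to show that $\varphi_t$ is constant. Indeed, then $\dot\omega_t=\omega_t\circ i\mathcal L_{K_t}$ on $\mathcal A_\infty$, which gives (G2).

## 3. A finite-scale estimate

By (5), two gapped ground states of nearby Hamiltonians are approximate eigenstates of the same local observable. If the states overlap, the eigenvalues must be close.

**Lemma 1.** Let $B\in\mathcal A_{\Lambda_r(x)}$ be a self-adjoint contraction, and let $A=B$ or $A=\alpha_{s,0}B$. Put $h=|t-s|$ and $\kappa=\frac12\|\omega_t-\omega_s\|_{\Lambda_{r^2}(x)}$. If $\kappa\le\frac12$, then
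$$|\omega_t(A)-\omega_s(A)|\le Cr^mh+O(r^{-\infty}),\tag{7}$$
$$|\omega_t(D_sA)-\omega_s(A)|\le Cr^mh\sqrt\kappa+O(r^{-\infty}).\tag{8}$$

*Proof.* Let $F=\mathbb E_{\Lambda_{r^2}(x)}D_sA$, $a=\omega_s(A)$ and $b=\omega_t(A)$. By (3), (5) and Duhamel's formula,
$$\delta:=\|F-a\|_{\omega_s}=O(r^{-\infty}),\qquad\delta':=\|F-b\|_{\omega_t}\le Cr^mh+O(r^{-\infty}).$$

Let $\mu,\mu'$ be the spectral distributions of $F$ in $\omega_s,\omega_t$. Their common part $\mu_0=\min(\mu,\mu')$ has mass at least $1-\kappa$. The triangle inequality in $L^2(\mu_0)$ gives $\sqrt{1-\kappa}\,|a-b|\le\delta+\delta'$, which proves (7).

Now split $\mu'=\mu_0+(\mu'-\mu_0)$. The second part has mass at most $\kappa$. Applying Cauchy–Schwarz to each part gives
$$|\omega_t(F)-a|\le\delta+\sqrt\kappa\,(\delta'+|a-b|).$$
Together with (3) and (7), this proves (8). ∎

**Lemma 2.** Fix $p$. Suppose $\|\omega_t-\omega_s\|_{\Lambda_{r^4}(x)}\le1$ for all $s,t\in[0,T]$ with $|t-s|\le r^{-p}$. Then, for every $k$,
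$$\|\varphi_T-\omega_0\|_{\Lambda_r(x)}\le C_{k,p}\,r^{-k},$$
with a constant independent of $x$, $T$ and $r$.

*Proof.* Let $0\le s\le t\le T$ and $h=t-s\le r^{-p}$. The norm of a Hermitian functional can be computed on self-adjoint elements. So (7), applied at radius $r^2$, gives
$$\|\omega_t-\omega_u\|_{\Lambda_{r^2}(x)}\le Cr^mh+O(r^{-\infty})\qquad(s\le u\le t).\tag{9}$$

Let $B\in\mathcal A_{\Lambda_r(x)}$ be a self-adjoint contraction, and put $B_u=\alpha_{u,0}B$. Since $\omega_t\circ D_t=\omega_t$,
$$\varphi_t(B)-\varphi_s(B)=\big[\omega_t(D_sB_s)-\omega_s(B_s)\big]+\int_s^t\omega_t\big(D'_uB_s-i\mathcal L_{K_u}B_u\big)\,du .$$

By (8) and (9), the bracket is bounded by $Cr^mh^{3/2}+O(r^{-\infty})$. By (6), the integrand equals
$$(\omega_t-\omega_u)\big(D'_uB_s-i\mathcal L_{K_u}B_u\big)+\omega_u\big(i\mathcal L_{K_u}(B_s-B_u)\big).$$
By (3), (4) and (9), this is bounded by $Cr^mh+O(r^{-\infty})$. Hence
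$$|\varphi_t(B)-\varphi_s(B)|\le Cr^mh^{3/2}+O(r^{-\infty}).$$

Divide $[0,T]$ into $r^j$ equal steps, where $j\ge\max(p,2m+2k)$ is an integer. The total error is at most $Cr^{m-j/2}+r^jO(r^{-\infty})\le C_{k,p}r^{-k}$. ∎

**Proof of Theorem B, case 3.** Take $r=\lfloor R^{1/4}\rfloor$. For large $R$ we have $R\le r^5$, so Lemma 2 applies with $5p$ in place of $p$. Letting $R\to\infty$ gives $\varphi_T=\omega_0$ for every $T$.

Conversely, (G2) gives $\|\omega_t-\omega_s\|_{\Lambda_R(x)}\le3C(1+R)^\nu|t-s|$, which implies condition 3. ∎

## 4. Periodic and uniformly continuous paths

**Proof of Theorem B, case 2.** By splitting the path at $t_0$ and reversing one part, we may assume $t_0=0$.

For fixed $R$, the function $t\mapsto\Delta_R(\varphi_t,\omega_0)$ is continuous. Indeed, for every $R'\ge1$, tameness gives
$$\Delta_R(\varphi_t,\varphi_s)\le C_R|t-s|+\Delta_{R'}(\omega_t,\omega_s)+C_R/R'.$$

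Let $T_r$ be the first time at which $\Delta_{r^8}(\varphi_t,\omega_0)=\frac14$, or $T_r=1$ if there is none. For $s,t\le T_r$ and a contraction $A\in\mathcal A_{\Lambda_{r^4}(x)}$,
$$\omega_t(A)-\omega_s(A)=(\varphi_t-\varphi_s)(\alpha_{0,s}A)+\varphi_t(\alpha_{0,t}A-\alpha_{0,s}A).$$
Automorphisms preserve norms, so (3) and (4) bound this by $\frac12+O(r^{-\infty})+Cr^m|t-s|$.

For large $r$, the hypothesis of Lemma 2 therefore holds on $[0,T_r]$, at every $x$, with $p=m+1$. It follows that
$$\sup_{t\le T_r}\Delta_r(\varphi_t,\omega_0)=O(r^{-\infty}).\tag{10}$$

Since $\omega_0$ is locally determined, $\Delta_{r^8}(\varphi_{T_r},\omega_0)\to0$. For large $r$ the value $\frac14$ is thus never reached, and $T_r=1$. Now (10) gives $\varphi_t=\omega_0$ for all $t$. ∎

**Proof of Proposition C.** We omit the index $j$ and call a quantity *negligible* if it is $O(r^{-\infty})$. For a projection $P$, comparing vectors in the GNS representation gives
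$$\big\|\sigma-\sigma(P\,\cdot\,P)/\sigma(P)\big\|\le2\sqrt{1-\sigma(P)}.\tag{11}$$

(a) If $\Delta_r(\sigma,\omega)$ is negligible, so is the energy of $\sigma$ in $\Lambda_{r^4}(x)$. By the local gap and (11), $\sigma$ is negligibly close to a state with zero energy in that box. That state is negligibly close to $\omega$ on $\Lambda_{r^2}(x)$.

(b) Let $P$ be the one-body projection and $e$ a basis vector at a site $y$. The operators $a((1-P)e)$ and $a^*(Pe)$ annihilate the GNS vector of $\omega$, and they are negligibly close to $\mathcal A_{\Lambda_r(y)}$. Their $\|\cdot\|_\sigma$-seminorms are therefore at most a negligible $\epsilon>0$, uniformly in $y$.

Let $\mathcal K$ be the one-body space of $\Lambda_{r^2}(x)$, of dimension $n\le Cr^{2d}$. For unit vectors $f\in\mathcal K$,
$$\|a((1-P)f)\|_\sigma\le\sqrt n\,\epsilon,\qquad\|a^*(Pf)\|_\sigma\le\sqrt n\,\epsilon.$$
Choose an orthonormal basis of $\mathcal K$ with $\langle f_i,Pf_k\rangle=\lambda_i\delta_{ik}$.

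- If $\lambda_i<\epsilon$, label $f_i$ empty. If $\lambda_i>1-\epsilon$, label it filled.
- Otherwise, replace $f_i$ by the normalizations of $Pf_i$ (filled) and $(1-P)f_i$ (empty).

This gives at most $2n$ orthonormal modes whose span contains $\mathcal K$. In both $\sigma$ and $\omega$, each mode contradicts its label with probability at most $4n\epsilon$. By the union bound and (11), both states are within $Cn\sqrt\epsilon$ of the same pure state on the algebra of these modes. That algebra contains $\mathcal A_{\Lambda_{r^2}(x)}$.

(c) Suppose $\omega$ is locally determined and $\Delta_r(\sigma,\omega\circ\beta)$ is negligible. By (4), so is $\Delta_{\lfloor\sqrt r\rfloor}(\sigma\circ\beta^{-1},\omega)$. Hence so is $\Delta_{r^4}(\sigma\circ\beta^{-1},\omega)$. By (4) again, so is $\Delta_{r^2}(\sigma,\omega\circ\beta)$.

(d) Use $\Delta_r(\sigma\otimes\omega',\omega\otimes\omega')=\Delta_r(\sigma,\omega)$. ∎

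## 5. Spin chains

De Roeck, Fraas and Carvalho [11] proved that every state satisfying (1) for a bounded finite-range interaction on a spin chain is short-range entangled. This is our only use of finite range. We do not need their constants to be uniform along the path.

Put $W_{k,r}=\Lambda_k(-r^4)\cup\Lambda_k(r^4)$. Agreement on these two windows forces agreement between them.

**Lemma 3.** For each $s$ there is an integer $k$ with the following property. If $r\ge k$, $|t-s|\le r^{-8}$ and $\|\omega_t-\omega_s\|_{W_{k,r}}\le1/k$, then $\|\omega_t-\omega_s\|_{\Lambda_{r^2}(0)}\le1$.

*Proof.* Constants here may depend on $s$. Choose a locally generated $\beta$ such that $\pi=\omega_s\circ\beta$ is a pure product state. Put
$$\sigma=\omega_t\circ\beta,\qquad a_y=\beta^{-1}(H_{s,y}),\qquad a'_y=\beta^{-1}(H_{t,y}),\qquad R=r^4 .$$
Then $\|a_y\|_{2,y}\le C$ and $\|a'_y-a_y\|_{2,y}\le C|t-s|$.

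Take two copies of the chain, and let $U$ swap them on $[-R,R]$. Then $(\pi\otimes\sigma)(U)=\sigma(P)$, where $P$ projects onto the vector of $\pi$ on $[-R,R]$. GNS Hamiltonians add under tensor products, so (1) gives
$$g\big(1-\sigma(P)^2\big)\le\sum_y(\pi\otimes\sigma)\big(U[a_y\otimes1+1\otimes a'_y,\,U]\big).$$

Replacing $a'_y$ by $a_y$ changes the sum by at most $CR|t-s|\le C/k$. The swap commutes with $a\otimes1+1\otimes a$ whenever $a$ is supported entirely inside or entirely outside $[-R,R]$. Hence the terms with $\operatorname{dist}(y,\{\pm R\})>\ell$ contribute at most $C/\ell$.

In the remaining $O(\ell)$ terms, truncate $a_y$ to $\Lambda_\ell(y)$, at total cost $C/\ell$. Each truncated term is supported in $\Lambda_{2\ell}(R)$ or $\Lambda_{2\ell}(-R)$. It has zero expectation in the swap-invariant state $\pi\otimes\pi$. By the hypothesis and tameness of $\beta$, we have $\|\sigma-\pi\|_{\Lambda_{2\ell}(\pm R)}\le C_\ell/k$. Altogether,
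$$g\big(1-\sigma(P)^2\big)\le C/\ell+C_\ell/k .$$

Choose $\ell$ large and then $k$ large. By (11), $\|\sigma-\pi\|_{[-R,R]}\le\frac12$. Applying (4) to $\beta^{-1}$, and increasing $k$ if necessary, proves the claim. ∎

**Proof of Theorem B, case 1.** Let $\mathcal Z\subset[0,1]$ be the closed set of times that have no neighbourhood on which $\varphi$ is constant. Suppose $\mathcal Z\neq\emptyset$.

Let $\mathcal Z_k$ consist of the points of $\mathcal Z$ at which Lemma 3 holds with the integer $k$. By Baire's theorem, some $\mathcal Z_k$ is dense in $\mathcal Z\cap J_0$, for a relatively open interval $J_0$ meeting $\mathcal Z$. Choose a compact interval $J\subset J_0$ that is a neighbourhood of a point of $\mathcal Z$. We verify condition 3 on $J$.

Let $I\subset J$ be a closed interval of length at most $r^{-p}$, where $p\ge8$ is fixed and large. Partition the state space of $\mathcal A_{W_{k,r}}$ into $N_0$ cells of diameter at most $1/k$. The number $N_0$ can be chosen independently of $r$.

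Suppose $s,t\in\mathcal Z_k\cap I$ and the restrictions of $\omega_s,\omega_t$ lie in the same cell. Then Lemma 3 and (7) give
$$\|\omega_t-\omega_s\|_{\Lambda_r(0)}\le\epsilon_r:=Cr^{m-p}+O(r^{-\infty}).$$
The same bound holds if $s,t$ lie in the closure of a subinterval of $I$ disjoint from $\mathcal Z$, because then $\omega_t=\omega_s\circ\alpha_{s,t}$.

Consider the connected set $\{\omega_t|_{\Lambda_r(0)}:t\in I\}$. If the interior $I^\circ$ misses $\mathcal Z$, its diameter is at most $\epsilon_r$. Otherwise, each $t\in I$ either lies in the closure of $\mathcal Z_k\cap I^\circ$, or is joined to a point of that closure by an open interval disjoint from $\mathcal Z$. The set is then covered by $N_0$ closed sets of diameter at most $3\epsilon_r$.

By connectedness, its diameter is at most $3N_0\epsilon_r$, which is below $1$ for large $r$. So condition 3 holds on $J$, and $\varphi$ is constant there. This contradicts the choice of $J$. Hence $\mathcal Z=\emptyset$ and $\varphi$ is constant. ∎

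## 6. Proof of Theorem A

We build a train of gears in which column $n$ stores an angle that turns $3^n$ times as fast as column $0$. The gears move the boundary of a toric code in from infinity in finite time.

Related physics appears in models with exponentially modulated $U(1)$ symmetry, which can break without a Goldstone mode [12]. The construction below uses the idea of shadowing for expanding maps.

### 6.1 The gears

Let $\mathbb T=(\mathbb R/\mathbb Z)^2$, with the maximum distance $\|\theta-\theta'\|\le\frac12$. At each site $(n,y)$ with $n,y\ge0$, place a spin with orthonormal basis $|k\rangle$, $k\in(\frac1{12}\mathbb Z/\mathbb Z)^2$. Let $\psi(\theta)$ be the normalization of
$$\sum_k\max\big(0,\,1-12\|\theta-k\|\big)\,|k\rangle .$$
The map $\psi$ is Lipschitz, and $\psi(\theta)\perp\psi(\theta')$ if $\|\theta-\theta'\|\ge\frac16$. Therefore
$$P(\theta')=\sum_{\theta:\,3\theta=\theta'}|\psi(\theta)\rangle\langle\psi(\theta)|$$
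is a projection that depends on $\theta'$ in a Lipschitz way.

Let $\phi:\mathbb R/\mathbb Z\to[-\frac14,\frac14]$ be the $1$-Lipschitz triangle wave with $\phi(u)=u$ for $|u|\le\frac14$. Applying it coordinatewise, put $F_k(\theta')=k+\frac13\phi(\theta'-3k)$. Each $F_k:\mathbb T\to\mathbb T$ is $\frac13$-Lipschitz, and
$$F_k(3\theta)=\theta\quad\text{if }\|\theta-k\|\le\tfrac1{12}.\tag{12}$$

For every basis configuration $(k_{n,y})$, the recursion
$$\Theta_{n,y}=F_{k_{n,y}}(\Theta_{n+1,y})$$
has a unique solution, by contraction. We regard $\Theta_{n,y}$ as a diagonal $\mathbb T$-valued observable. It depends only on the spins $(n',y)$ with $n'\ge n$, and those with $n'\ge n+j$ affect it by at most $3^{-j}$. Lipschitz functions of $\Theta_{n,y}$ are thus exponentially localized at $(n,y)$.

Fix a Lipschitz function $c$ with values in $[0,1]$, equal to $0$ on $[0,\frac16]$ and to $1$ on $[\frac13,\frac12]$. Define
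$$h_{n,y}=1-P(\Theta_{n+1,y}),\qquad v_{n,y}=c\big(\|\Theta_{n,y}-\Theta_{n,y+1}\|\big),$$
where $P$ acts on the spin $(n,y)$.

Fix the value $\Theta_{n+1,y}=\theta'$. By (12), each $\psi(\theta)$ with $3\theta=\theta'$ is an eigenvector of $\Theta_{n,y}$ with eigenvalue $\theta$. Consequently:

> (★) If $h_{n,y}=0$, then $3\Theta_{n,y}=\Theta_{n+1,y}$ and the spin $(n,y)$ is in the state $\psi(\Theta_{n,y})$.

It also follows that $h_{n,y}$ commutes with $\Theta_{n,y}$. It clearly commutes with $\Theta_{n',y}$ for $n'>n$. For $n'<n$, the observable $\Theta_{n',y}$ is a function of $\Theta_{n,y}$ and of spins to the left of $n$, so it commutes with $h_{n,y}$ too. Hence all the $h$'s and $\Theta$'s commute with one another.

**The driving term.** Put $a_j=3^{-j}/2$. Let $\Gamma\subset\mathbb T$ be the staircase
$$(a_0,a_0)\to(a_1,a_0)\to(a_1,a_1)\to(a_2,a_1)\to\cdots$$
together with its limit point $0$. Let $\rho(\theta)$ be the sum of the distances of the two coordinates of $\theta$ from $\mathbb Z$. For each $t\in[0,1]$ there is exactly one point $\gamma(t)\in\Gamma$ with $\rho(\gamma(t))=t$.

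Every nonzero point of $\Gamma$ has a coordinate $a_j$, for some $j$, and norm at most $3a_j$. Multiplication by $3^n$ sends that coordinate to $\frac12$ for all $n\ge j$, and it causes no wrapping for $n<j$. Hence
$$\|3^n\gamma(t)\|=\min\big(\tfrac12,\,3^n\|\gamma(t)\|\big).\tag{13}$$

For any $\varepsilon\in(0,\frac12]$, define
$$p_t(\theta)=\varepsilon\big[\operatorname{dist}(\theta,\Gamma)+(\rho(\theta)-t)^2\big].$$
This function takes values in $[0,1]$, is $3$-Lipschitz, and vanishes only at $\gamma(t)$.

### 6.2 The code

Let $W=\{(n,y):0\le y\le n\le2y\}$. Each vertex $u\in W$ has a horizontal edge $e_u$ to its left; the first such edge in each row is dangling. Include also all vertical edges with both ends in $W$. Put a qubit on every edge, with Pauli operators $X,Z$.

Let $\mathsf A_u$ be the product of $X$ over the edges at $u$. Let $S_u$ be the product of $Z$ over the horizontal edges from the left boundary to $u$. Then $S_u$ anticommutes with $\mathsf A_u$ and commutes with all other $\mathsf A$'s. For a vertical edge $f=\{u,u'\}$, put $\tilde Z_f=S_uZ_fS_{u'}$.

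The pairs $(\mathsf A_u,S_u)$ and $(X_f,\tilde Z_f)$ are mutually commuting Pauli pairs. They generate the whole qubit algebra: each $Z$ is a product of $S$'s and $\tilde Z$'s, and the horizontal $X$'s are recovered successively from the right end of each row. Let $\mathcal M_y$ be the full matrix algebra generated by the pairs $(\mathsf A_u,S_u)$ in row $y$.

Put $\mathsf B_f=\tilde Z_{f^-}\tilde Z_f$, where $f^-$ is the vertical edge immediately to the left of $f$. Omit the first factor if there is no such edge. Each $\mathsf B_f$ is a product of four nearby $Z$'s. The $\mathsf A_u$ and $\mathsf B_f$ are the star and plaquette operators of Kitaev's toric code [13] on $W$.

Fix a Lipschitz function $\zeta$ equal to $0$ on $[0,\frac18]$ and to $\frac\pi2$ on $[\frac14,\frac12]$. For $u=(n,y)\in W$, write $a=\|\Theta_{n,y}\|$ and $b=\|\Theta_{n+1,y}\|$, and define
$$G_u=\cos\zeta(a)\,Z_{e_u}+\sin\zeta(a)\,\mathsf A_u,$$
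$$w_u=\max\big(0,\,1-8|b-\min(3a,\tfrac12)|\big),\qquad q_u=w_u\,\frac{1-G_u}2 .$$
Since $Z_{e_u}$ and $\mathsf A_u$ anticommute, $G_u^2=1$.

Fix arbitrary values of the $\Theta$'s, and call $u$ *active* if $w_u>0$. Two $G$'s can fail to commute only for horizontal neighbours $(n,y)$ and $(n+1,y)$, and only if $\sin\zeta(a)\cos\zeta(b)\ne0$. If the left vertex is active and $a>\frac18$, then $b>\frac14$, so this product vanishes. Thus the active $G$'s commute, and so all the $q$'s commute.

A nonempty product of distinct $G$'s is a combination of non-identity Pauli strings, so it is traceless. Expanding the trace of $\prod(1+G_u)/2$ over the active vertices of a row gives:

> (★★) For any values of the $\Theta$'s, the $q_u$ in row $y$ have a common null vector in the Hilbert space of $\mathcal M_y$. It is unique up to a scalar if the whole row is active.

### 6.3 The Hamiltonian and its gap

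Define
$$H_t=\sum_{n,y\ge0}(h_{n,y}+v_{n,y})+\sum_{u\in W}q_u+\sum_f\frac{1-\mathsf B_f}2+\sum_{y\ge0}p_t(\Theta_{0,y}).$$
Assign each edge qubit to an adjacent vertex. Add spins to make the on-site dimension constant on $\mathbb Z^2$, and give each added spin the term $1-|0\rangle\langle0|$.

All terms are nonnegative, commute with one another, and are uniformly exponentially localized. Up to multiples of the identity, $H_t=H_0+tV$ with $V=-2\varepsilon\sum_y\rho(\Theta_{0,y})$.

Define the pure state $\omega_t$ as follows.

- The gear $(n,y)$ is in the state $\psi(3^n\gamma(t))$. By (12), $\Theta_{n,y}$ then has the definite value $3^n\gamma(t)$. By (13), every $w_u$ equals $1$.
- Each $\mathcal M_y$ is in the vector state given by (★★).
- Every $\tilde Z_f$ equals $1$, which is equivalent to every $\mathsf B_f$ being $1$.
- The added spins are in the state $|0\rangle$.

Every term of $H_t$ vanishes in $\omega_t$. Conversely, suppose every term vanishes in some state. Then $\Theta_{0,y}=\gamma(t)$ for all $y$, (★) determines the gears, and (★★) and the remaining terms determine the other spins. So $\omega_t$ is the only state in which every term vanishes.

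**The gap.** Any local operator $O$ lies in a finite-dimensional tensor factor $\mathfrak B$ generated by:

- the gears in a box $Q=\{0\le n\le N,\ 0\le y<L\}$;
- the algebras $\mathcal M_y$ and the pairs $(X_f,\tilde Z_f)$ in the rows $y<L$;
- finitely many added spins.

The restriction of $\omega_t$ to $\mathfrak B$ is given by a unit vector $\Omega$. Sum the finitely many terms that act on $\mathfrak B$, and replace each $\Theta_{n,y}$ outside $Q$ by its value $3^n\gamma(t)$. This gives an operator $\hat E\in\mathfrak B$ with
$$\omega_t(O^*\mathcal L_{H_t}O)=\langle O\Omega,\hat E\,O\Omega\rangle .$$

Take a joint eigenvector of the terms of $\hat E$ and the $\Theta$'s, with energy below $1$. The $h$'s are projections, so they all vanish on it.

Suppose $\Theta_{n,y}\ne3^n\gamma(t)$ somewhere in $Q$. Choose the largest such $y$, and then the largest such $n$. By (★), $\Theta_{n,y}$ and $\Theta_{n,y+1}$ are distinct solutions of $3\theta=3^{n+1}\gamma(t)$. Their distance is $\frac13$, so $v_{n,y}=1$, a contradiction.

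Thus the gears are as in $\omega_t$. The remaining terms are then projections and must vanish, so the eigenvector is a multiple of $\Omega$. Hence $\hat E\ge1-|\Omega\rangle\langle\Omega|$, which gives (1) with $g=1$.

### 6.4 Uniqueness

Let $\sigma$ be any ground state of $H_t$. Let $\mathcal C$ be the commutative C\*-algebra generated by the terms of $H_t$ and the Lipschitz functions of the $\Theta$'s. The state $\sigma$ defines a probability measure on the characters of $\mathcal C$.

Fix a character $\xi$ in the support of this measure, and let $\theta_{n,y}$ be the value it assigns to $\Theta_{n,y}$. By §6.3, it suffices to show that $\xi$ vanishes on every term.

**Step 1: local operations cannot lower the energy of $\xi$.** Let $J_i$ be finitely many local operators such that $Y=\sum_iJ_i^*\mathcal L_{H_t}J_i$ lies in $\mathcal C$. If $\chi$ is a polynomial in the generators of $\mathcal C$, then $\chi\in\mathcal A_\infty$ and $\mathcal L_{H_t}\chi=0$. The ground-state inequality extends to $\mathcal A_\infty$, and applying it to the operators $J_i\chi$ gives $\sigma(\chi^*Y\chi)\ge0$. Such $\chi$ are dense in $\mathcal C$, so
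$$\xi(Y)\ge0.\tag{14}$$

The product of $X_{f'}$ over $f$ and the vertical edges to its right flips $\mathsf B_f$ and commutes with all other terms. For this unitary $Y=\mathsf B_f$, so $\xi(\mathsf B_f)=1$. Resetting an added spin with $J_i=|0\rangle\langle i|$ shows likewise that its term vanishes.

**Step 2: a classical inequality.** For fixed $N$, let
$$\mathcal E_y=p_t(\Theta_{0,y})+\sum_{n\le N}(h_{n,y}+v_{n,y})+\sum_{u\text{ in row }y}q_u,$$
and put $e_y=\xi(\mathcal E_y)$ and $E_L=\sum_{y<L}e_y$.

With $Q$ as above, call $(\theta'_{n,y})$ a *filling* if $\theta'=\theta$ outside $Q$ and $3\theta'_{n,y}=\theta'_{n+1,y}$ for all $(n,y)\in Q$. We claim that every filling satisfies
$$E_L\le\sum_{(n,y)\in Q}c\big(\|\theta'_{n,y}-\theta'_{n,y+1}\|\big)+\sum_{y<L}p_t(\theta'_{0,y}).\tag{15}$$

Consider the tensor factor formed by the gears in $Q$ and the $\mathcal M_y$ with $y<L$. Every term that acts on it occurs in $\mathcal E=\sum_{y<L}\mathcal E_y$. Let $\Psi$ be the product of the vectors $\psi(\theta'_{n,y})$ and of unit null vectors given by (★★) for the values $\theta'$.

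Take $J_i=|\Psi\rangle\langle i|$, with $i$ running over an orthonormal basis of the factor. Then $Y=\langle\Psi|\mathcal E|\Psi\rangle-\mathcal E$. The partial expectation is a continuous function of finitely many $\Theta$'s outside $Q$, so $Y\in\mathcal C$.

When those $\Theta$'s take their $\xi$-values, $\Psi$ has $\Theta=\theta'$ by (12), and it is annihilated by the $h$'s and $q$'s. The partial expectation then equals the right side of (15). So (14) proves the claim.

**Step 3: two fillings.** Let $M=3^j$ and $N=3j$, so that $M^23^{-N}=1/M$.

Say that row $y$ *follows* row $y+1$ if, for $n=N,\dots,0$, we choose $\theta'_{n,y}$ to be a solution of $3\theta'_{n,y}=\theta'_{n+1,y}$ nearest to $\theta'_{n,y+1}$. This distance is at most $\frac16$, so the corresponding $c$-terms vanish.

Suppose, in addition, that row $y+1$ obeys $3\theta'_{n,y+1}=\theta'_{n+1,y+1}$ for all $n\le N$. Then the distance between the two rows shrinks by a factor $3$ at each step to the left, and
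$$\|\theta'_{0,y}-\theta'_{0,y+1}\|\le3^{-N}.\tag{16}$$

*First filling.* For $1\le L\le M$, let the rows $L-1,\dots,0$ each follow the row above.

If $\xi(h_{n,L})=0$ for all $n\le N$, then (16) applies to all these rows. Since $p_t$ is $3$-Lipschitz, (15) gives $E_L\le Lp_t(\theta_{0,L})+3/M$. Otherwise $e_L\ge1$, and (15) gives $E_L\le L$. In both cases,
$$E_L-3/M\le L\,e_L .$$
Since $E_{L+1}=E_L+e_L$, the ratio $(E_L-3/M)/L$ is nondecreasing for $1\le L\le M$.

*Second filling.* Take $L=M$. The solutions of $3^{N+1}\theta'=\theta_{N+1,M-1}$ are $3^{-N}$-dense in $\mathbb T$. So row $M-1$ can be filled with $\|\theta'_{0,M-1}-\gamma(t)\|\le3^{-N}$. Let each lower row follow the row above. Only the $N+1$ topmost $c$-terms can be nonzero, and (15) and (16) give
$$E_M\le N+1+3/M .$$

Combining the two fillings, for fixed $L$ we obtain
$$E_L\le\frac{3+L(3j+1)}{3^j}\longrightarrow0\qquad(j\to\infty).$$
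The terms are nonnegative, and each remaining term is counted in $E_L$ once $L$ and $j$ are large. So $\xi$ vanishes on all terms, and $\sigma=\omega_t$. This proves part 1.

### 6.5 The endpoints and the dynamics

At $t=0$ all angles are $0$. Then $G_u=Z_{e_u}$, every edge has $Z=1$, and $\omega_0$ is a product state. At $t=1$ all angles are $(\frac12,\frac12)$. Then $G_u=\mathsf A_u$, and the qubits are in the toric code state.

That such a state is not short-range entangled is essentially due to Bravyi, Hastings and Verstraete [14]. We include a proof for our setting. Suppose $\omega_1=\pi\circ\beta$, where $\beta$ is locally generated and $\pi$ is a pure product state with on-site projections $P_x$.

Choose $u$ with $\Lambda_{3R}(u)\subset W$, and put
$$\sigma=\omega_1(S_u\,\cdot\,S_u),\qquad\Sigma=\{x:R/2\le|x-u|\le2R\}.$$
For $x\in\Sigma$, multiplying $S_u$ by plaquettes moves the string off $\Lambda_{R/10}(x)$. Hence $\sigma=\omega_1$ on that box, and $\sigma(\beta^{-1}(1-P_x))=O(R^{-\infty})$. The union bound and (11) give
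$$\|\sigma\circ\beta^{-1}-\pi\|_\Sigma=O(R^{-\infty}).$$

The operator $U=\prod_{u'\in\Lambda_R(u)}\mathsf A_{u'}$ is a product of $O(R)$ on-site operators $X$ along the boundary of $\Lambda_R(u)$. Truncating the image of each factor shows that $\beta(U)$ is within $O(R^{-\infty})$ of $\mathcal A_\Sigma$. Hence $\sigma(U)=\omega_1(U)+O(R^{-\infty})$. But $\sigma(U)=-1$ and $\omega_1(U)=1$, a contradiction for large $R$. This proves part 2.

Finally, the GNS vector of $\omega_0$ is an eigenvector of every term of every $H_t$. Indeed, $p_t(\Theta_{0,y})$ has eigenvalue $\varepsilon t^2$, and all other terms have eigenvalue $0$. Thus $\omega_0\circ\mathcal L_{H_t}=0$ on $\mathcal A_\infty$, and every evolution along the path leaves $\omega_0$ invariant. We have $\omega_0(Z_{e_u})=1$, whereas $\omega_1(Z_{e_u})=0$ because $Z_{e_u}$ anticommutes with $\mathsf A_u$. This proves part 3. ∎
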